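# Fair MSO evaluation by greedy deletion: a short proof for twin cover that extends to modular width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop, Masařík and Toufar proved that Fair MSO₁ Vertex Evaluation is fixed-parameter tractable parameterized by the twin cover number and the number of quantifiers. We give a short, self-contained proof: one dynamic program whose tables are merged by a greedy deletion rule. The proof applies unchanged to the more general parameter modular width, which answers a question from their paper.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge1$ vertices. The *fair cost* of a set $W\subseteq V$ is $\max_{v\in V}|N(v)\cap W|$. Formulas of MSO₁ are built from adjacency, equality of vertices and membership, using Boolean connectives and quantifiers over vertices and vertex sets.

> **Fair MSO₁ Vertex Evaluation.** Given $G$, an MSO₁ formula $\varphi(X)$ with one free set variable, and an integer $\tau$, is there a set $W$ of fair cost at most $\tau$ with $G\models\varphi(W)$?

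A *twin cover* [4] is a set $K\subseteq V$ such that $N[u]=N[v]$ holds in $G$ for every edge $uv$ of $G-K$. The *twin cover number* is the least size of a twin cover. The following is the main theorem of [7].

**Theorem 1 (Knop, Masařík, Toufar).** *Fair MSO₁ Vertex Evaluation is fixed-parameter tractable (FPT) parameterized by the twin cover number of $G$ and the number of quantifiers of $\varphi$.*

### Previous work

The simplest proof of Theorem 1 that we know of is in the revised full version of [7]. It has four stages.

1. A result of Lampis [8] removes irrelevant twin vertices.
2. A second induction on formulas removes irrelevant cliques.
3. Solutions are classified by *shapes*, which are families of two-dimensional tables of truncated clique counts. The formula is tested on a small graph built for each shape.
4. Each shape is realized optimally by minimum-cost flows. The conference version used integer programming here.

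Shapes were used earlier for neighborhood diversity [11]. Later results for vertex integrity [5], and for a restricted class of problems under cluster vertex deletion [10], use shapes together with integer programming. The unrestricted problem is W[1]-hard for cluster vertex deletion [10].

For modular width, [7] gives an FPT algorithm for the special case Fair Vertex Cover and poses the general problem as open. We know of no earlier solution.

### What is new

Call a partition of $U\subseteq V$ into nonempty parts $U_1,\dots,U_m$ *modular* if between any two distinct parts $U_a,U_b$ the graph has either all possible edges or none. In the first case write $a\sim b$.

A *decomposition of width $d\ge2$* is a rooted tree of subsets of $V$. Its root is $V$, its leaves are singletons, and the children of each inner node $U$ form a modular partition of $U$ into at least $2$ and at most $d$ parts. It has fewer than $2n$ nodes. The least possible $d$ is the *modular width* of $G$, up to conventions about values below $2$.

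The *quantifier rank* of a formula is the nesting depth of its quantifiers. It is at most their number.

**Theorem 2.** *There are a computable function $g$ and an algorithm with the following property. Given $G$, a decomposition of width $d$, and an MSO₁ formula $\varphi(X)$ of quantifier rank at most $q$, the algorithm finds a set of minimum fair cost satisfying $\varphi$, or reports that no set satisfies $\varphi$. It runs in time $g(q)^d\,(n+|\varphi|)^{O(1)}$.*

Section 2 proves Theorems 2 and 1 without using any outside result. There are no irrelevant-vertex or irrelevant-clique arguments, no shapes, and no flows or integer programs.

A decomposition of optimal width can be computed in linear time ([13]; see [3]). So Theorem 2 also answers the question of [7]: **the problem is FPT parameterized by modular width and quantifier rank.**

Section 3 is not needed for either theorem. It shows that for twin cover the same algorithm matches the triply exponential parameter dependence of the original proof.

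### Credit for the ingredients

The types of Section 2.2 and their composition are classical [2, 12], as is keeping one optimal set per type [1]. Tables indexed by fair cost appear in the Fair Vertex Cover algorithm of [7]. That bounded twin cover implies bounded modular width is due to [3].

The new step is the observation that the fairness constraints between the parts of a modular partition can be solved greedily (Lemma 3). The rule is an instance of constraint propagation for min-closed constraints, in the sense of Jeavons and Cooper [6].

## 2. The proof

### 2.1 The greedy step

For $W\subseteq U\subseteq V$ with $U$ nonempty, let $\mathrm{fc}_U(W)=\max_{v\in U}|N(v)\cap W|$. This is the fair cost of $W$ in $G[U]$.

Let $U_1,\dots,U_m$ be a modular partition of $U$, and let $W_a\subseteq U_a$ for each $a$. For $b\ne a$, a vertex of $U_a$ is adjacent to all of $W_b$ if $b\sim a$, and to none of it otherwise. Hence $\mathrm{fc}_U(W_1\cup\dots\cup W_m)\le p$ if and only if

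$$
\mathrm{fc}_{U_a}(W_a)+\sum_{b\sim a}|W_b|\le p\qquad\text{for all } a. \tag{1}
$$

Throughout, "smallest" means of minimum cardinality.

**Lemma 3.** *Suppose we are given $p$ and, for each $a$, a list $L_a$ of subsets of $U_a$. In polynomial time we can find a choice $W_1\in L_1,\dots,W_m\in L_m$ that satisfies (1) and has the smallest possible union, or report that no choice satisfies (1).*

*Proof.* Repeat the following.

- If some list is empty, report failure. Otherwise take a smallest member $W_a$ of each list $L_a$.
- If this choice satisfies (1), return it.
- Otherwise pick an $a$ for which the inequality fails, and delete $W_a$ from $L_a$.

Any choice from the current lists that uses the set about to be deleted violates the same inequality, because its other sets are at least as large as the ones we took. So no deletion destroys a choice satisfying (1). A report of failure is therefore correct, and a returned choice is smallest in every coordinate. Every round but the last deletes a set, so the time is polynomial. ∎

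### 2.2 Types

We first normalize $\varphi$ without changing its rank. Write $\forall$ as $\neg\exists\neg$. Treat vertices as singleton sets, replacing $\exists x\,\psi$ by $\exists X\,(|X|=1\wedge\psi)$ with $X$ fresh. The atoms become:

- $|X|=1$;
- $X\cap Y\neq\emptyset$, which replaces both $x=y$ and $x\in Y$;
- $\mathrm{adj}(X,Y)$, which says that some vertex of $X$ is adjacent to some vertex of $Y$.

Rename the variables so that $X_0$ is the free one, and a quantifier in the scope of exactly $i$ others binds $X_{i+1}$. Only $X_0,\dots,X_q$ now occur.

For $0\le i\le q$ and sets $X_0,\dots,X_i\subseteq U$, define the *level-$i$ type* $\mathrm{tp}_U(X_0,\dots,X_i)$ by downward induction. For $i=q$, it is the table that lists, for all $0\le j,l\le q$, the number $\min(2,|X_j\cap X_l|)$ and the truth value of $\mathrm{adj}(X_j,X_l)$. For $i<q$, it is the nonempty set

$$
\mathrm{tp}_U(X_0,\dots,X_i)=\{\mathrm{tp}_U(X_0,\dots,X_i,Y): Y\subseteq U\}.
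$$

There are at most $6^{(q+1)^2}$ tables, and every other type is a set of types of the next level. So the number of types and the size of each are bounded by a computable function $h(q)$.

**Lemma 4.**

*(a) From $\mathrm{tp}_V(W)$ we can decide whether $G\models\varphi(W)$, in time polynomial in $h(q)+|\varphi|$.*

*(b) Let $U_1,\dots,U_m$ be a modular partition of $U$. There are maps $F_0,\dots,F_q$, depending only on $q$, $m$ and $\sim$, such that for all $X_0,\dots,X_i\subseteq U$,*

$$
\mathrm{tp}_U(X_0,\dots,X_i)=F_i(t_1,\dots,t_m),\qquad\text{where } t_a=\mathrm{tp}_{U_a}(X_0\cap U_a,\dots,X_i\cap U_a).
$$

*Each $F_i$ can be evaluated in time $h'(q)^m$ for a computable function $h'$.*

*Proof.* (a) Evaluate each subformula in the scope of exactly $i$ quantifiers on level-$i$ types, by recursion on the formula. An atom mentions only $X_0,\dots,X_i$, so it can be read from any table reached by repeatedly passing to a member. Connectives are evaluated as usual. The formula $\exists X_{i+1}\,\psi$ holds on a type exactly when $\psi$ holds on one of its members.

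(b) First let $i=q$. The numerical entries are obtained by adding those of $t_1,\dots,t_m$ and capping at $2$. The atom $\mathrm{adj}(X_j,X_l)$ holds exactly when it holds inside one part, or there are $a\sim b$ such that $X_j$ meets $U_a$ and $X_l$ meets $U_b$. Whether $X_j$ meets $U_a$ is recorded in the $(j,j)$ entry of $t_a$. This defines $F_q$.

Now let $i<q$. Choosing $Y\subseteq U$ is the same as choosing the sets $Y\cap U_a$ independently. By downward induction we may therefore take

$$
F_i(t_1,\dots,t_m)=\{F_{i+1}(s_1,\dots,s_m): s_1\in t_1,\dots,s_m\in t_m\}. \tag{2}
$$

This recursion has depth at most $q$ and branching at most $h(q)^m$, which gives the time bound. ∎

### 2.3 Proof of Theorem 2

For every node $U$, level-$0$ type $t$ and budget $p\in\{0,\dots,n\}$, we compute

$$
B(U,t,p)=\text{a smallest } W\subseteq U \text{ with } \mathrm{tp}_U(W)=t \text{ and } \mathrm{fc}_U(W)\le p.
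$$

The entry is undefined if there is no such set. Let $L(U,t)$ be the list of defined entries among $B(U,t,0),\dots,B(U,t,n)$.

**Algorithm.** Work bottom-up. At a leaf, inspect both subsets directly. At a node $U$ with children $U_1,\dots,U_m$, do the following for every $p$ and every tuple $(t_1,\dots,t_m)$ whose lists $L(U_a,t_a)$ are all nonempty:

> Apply Lemma 3 to $p$ and copies of these lists. If it succeeds, the union of the chosen sets is a *candidate* for $B(U,F_0(t_1,\dots,t_m),p)$.

For each entry, keep a smallest candidate.

**Correctness.** By Lemma 4(b) and (1), every candidate for $B(U,t,p)$ has type $t$ and cost at most $p$.

Conversely, let $W\subseteq U$ have type $t$ and cost at most $p$. Put $W_a=W\cap U_a$ and $t_a=\mathrm{tp}_{U_a}(W_a)$. Then $t=F_0(t_1,\dots,t_m)$, and the sets $W_a$ satisfy (1). By induction, the list $L(U_a,t_a)$ contains the set

$$
W'_a=B\bigl(U_a,\,t_a,\,\mathrm{fc}_{U_a}(W_a)\bigr),
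$$

whose size and cost are at most those of $W_a$. So the sets $W'_a$ also satisfy (1). The call for $p$ and $(t_1,\dots,t_m)$ therefore yields a candidate of size at most $\sum_a|W'_a|\le|W|$. Thus all entries are correct.

At the root, use Lemma 4(a) to find the least $p$ such that $B(V,t,p)$ is defined for some type $t$ on which $\varphi$ holds. That entry is a solution of minimum fair cost. If there is no such $p$, then no set satisfies $\varphi$.

**Running time.** There are fewer than $2n$ nodes, $n+1$ budgets, and at most $h(q)^d$ tuples per node. Each combination needs one evaluation of $F_0$ and one call of Lemma 3 on lists of at most $n+1$ sets. The total is $g(q)^d(n+|\varphi|)^{O(1)}$ for a computable $g$. ∎

### 2.4 Proof of Theorem 1

Let $k$ be the twin cover number. By Theorem 2, it suffices to find a decomposition of width $\max(2,k+2^k)$ in FPT time.

A twin cover is just a set meeting every edge $uv$ with $N[u]\ne N[v]$. Branching on the two ends of an uncovered such edge, with increasing depth limit, finds a minimum twin cover $K$ in time $2^kn^{O(1)}$.

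All vertices of a component of $G-K$ have the same closed neighborhood in $G$. So each component is a clique whose vertices have the same neighbors in $K$. Group the vertices outside $K$ by their neighborhood in $K$. Each group is a union of components, so no edge joins two groups. Hence the at most $2^k$ groups and the $k$ singletons from $K$ form a modular partition of $V$. Use it at the root, or skip this step if it has only one part.

Each part induces a disjoint union of cliques. Any such set with at least two vertices has a modular partition into two sets of the same kind: split off one clique, or one vertex if there is only one clique. Repeating this completes the decomposition. ∎

## 3. Supplement: the dependence on the parameters

The function $g$ obtained above is a tower of exponentials. For Theorem 2 no elementary function is possible unless $\mathrm{FPT}=\mathrm{AW}[*]$. Indeed, threshold graphs have decompositions of width $2$. Lampis [9] proved that, unless $\mathrm{FPT}=\mathrm{AW}[*]$, first-order model checking on them cannot be done in time $f(|\varphi|)\,n^{O(1)}$ with $f$ elementary.

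For twin cover number $k$ and $q\ge1$ quantifiers, the estimates in the proof in [7] give the parameter dependence $2^{2^{k+2^{O(q)}}}$. Our algorithm achieves the same bound, because it only handles types that actually occur. The count below uses the pigeonhole idea behind the reduction rules of [7, 8].

**Proposition 5.** *On the decomposition of Section 2.4, for formulas of rank at most $q$ with $q\ge1$, the algorithm can be implemented in time $2^{2^{k+2^{O(q)}}}(n+|\varphi|)^{O(1)}$.*

*Proof.* We first prove the following claim.

> If at most $c$ types of each level occur in a class of graphs, then at most $(2c^q+1)^c$ types of each level occur in disjoint unions of graphs from the class. The same holds for complete joins.

Fix one of the two operations, and write $+$ for the corresponding two-argument maps $F_i$. On types that occur in graphs, $+$ is associative and commutative, because the graph operation is. Write $rt$ for the sum of $r\ge1$ copies of $t$. Call $t$ *$r$-stable* if $(r+1)t=rt$. By the description of $F_q$, every level-$q$ type is $2$-stable.

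Suppose that $t$ has at most $c$ members, all $r$-stable. By (2), $jt$ is the set of all sums of $j$ members of $t$, with repetition allowed. In a sum of $cr+1$ members, some member occurs at least $r+1$ times, so one copy can be dropped without changing the sum. In a sum of $cr$ members, some member occurs at least $r$ times, so one copy can be added. Hence $t$ is $cr$-stable.

By downward induction on the level, all types occurring in the class are $2c^q$-stable. So in a sum of such types, every multiplicity can be reduced to at most $2c^q$. This proves the claim.

One-vertex graphs have at most $c_0=2^{q+1}$ types of each level. By the claim, cliques have at most $c_1$ and disjoint unions of cliques at most $c_2$, where

$$
c_1=(2c_0^q+1)^{c_0}=2^{2^{O(q)}},\qquad c_2=(2c_1^q+1)^{c_1}=2^{2^{2^{O(q)}}}.
$$

Every non-root node of the decomposition induces a disjoint union of cliques. So at each node, each $F_i$ is applied to at most $c_2^{\,d}$ distinct tuples, where $d\le2^{k+1}$. Store each type that arises only once, as a table or as a list of pointers to its members. Memoize the maps $F_i$ and the truth values of subformulas. The running time is then $c_2^{\,O(d)}(n+|\varphi|)^{O(1)}$, which is the stated bound. ∎
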